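# Sharp shadowing thresholds for structural stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tikhomirov proved that a $C^2$ diffeomorphism is structurally stable if, for all small $d$, its $d$-pseudo-orbits of length $d^{-\omega}$ are $d^\theta$-shadowed, where $\theta>1/2$ and $\theta+\omega>1$. We replace this by a sharp inequality that applies to all $C^1$ diffeomorphisms and uses shadowing at only one scale. We lower the exponent $1/2$ to $1/3$ for $C^3$ diffeomorphisms with one-dimensional central bundles. We also show that the exponent cannot be lowered in general: every closed manifold of dimension at least two carries a $C^\infty$ diffeomorphism that has Hölder shadowing with exponent $1/2$ and is not structurally stable.

## 1. Introduction

Let $f$ be a diffeomorphism of a closed connected Riemannian manifold $M$. A *$d$-pseudo-orbit of length $N$* is a sequence $y_0,\dots,y_N$ with $\operatorname{dist}(f(y_k),y_{k+1})\le d$. Define the shadowing error
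$$\mathcal E_f(d,N)=\sup_{(y_k)}\ \min_{x\in M}\ \max_{0\le k\le N}\operatorname{dist}(f^k(x),y_k),$$
where the supremum is over these pseudo-orbits. It is nondecreasing in $d$ and $N$.

For $0<\theta<1$ and $\omega>0$, the property $\mathrm{FinHolSh}(\theta,\omega)$ of [T] says that, for some $L,C>0$ and all small $d$,
$$\mathcal E_f(d,\lfloor Cd^{-\omega}\rfloor)\le Ld^\theta .$$
The property $\mathrm{HolSh}(\theta)$ requires the same bound for all lengths.

### Previous results

Structurally stable diffeomorphisms have Lipschitz shadowing: $\mathcal E_f(d,N)\le Ld$ for small $d$ and all $N$ (see [Pi]). Pilyugin and Tikhomirov [PT] proved the converse. The strongest Hölder result that I know is the following.

**Theorem (Tikhomirov [T]).** *If $f\in C^2$ satisfies $\mathrm{FinHolSh}(\theta,\omega)$ with $\theta>1/2$ and $\theta+\omega>1$, then $f$ is structurally stable.*

The identity shows that $\theta+\omega>1$ is needed. The paper [T] also gives a smooth circle diffeomorphism with $\mathrm{HolSh}(1/3)$ that is not structurally stable. This leaves undecided the region $1/3<\theta\le1/2$, $\theta+\omega>1$. Shadowing near nonhyperbolic fixed points and near tangencies was studied further in [PP] and [Pe].

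### New results

Put $F_x=\exp_{f(x)}^{-1}\circ f\circ\exp_x$, defined on a ball of fixed radius in $T_xM$. A *modulus* of $f$ is a concave nondecreasing function $\rho:(0,\infty)\to(0,\infty)$ with $\rho(0+)=0$ and
$$\|DF_x(v)-Df(x)\|\le\rho(|v|).$$
Every $C^1$ diffeomorphism has a modulus. If $f\in C^{1,\alpha}$ with $0<\alpha\le1$, we may take $\rho(t)=Ct^\alpha$. Fix $R\ge2$ with $\|Df^{\pm1}\|\le R$.

**Theorem A.** *Let $f$ be a $C^1$ diffeomorphism with modulus $\rho$. There are $C,d_0>0$, depending only on $M,R,\rho$, with the following property. If $f$ is not structurally stable, then for every $0<d\le d_0$ and every $N\ge1$, the number $\varepsilon=\mathcal E_f(d,N)$ satisfies*
$$d\le\frac{2\varepsilon}{N}+C\varepsilon\rho(\varepsilon).\tag{1}$$

In particular, $f\in C^{1,\alpha}$ is structurally stable if it satisfies $\mathrm{FinHolSh}(\theta,\omega)$ with $\theta>1/(1+\alpha)$ and $\theta+\omega>1$. The case $\alpha=1$ contains Tikhomirov's theorem.

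Even for $C^2$ maps, Theorem A needs much less than [T]. It suffices that
$$\mathcal E_f(d,N)\le c\min\{Nd,\sqrt d\}$$
for **one** pair $(d,N)$ with $d\le d_0$, where $c>0$ depends only on $M,R,\rho$. The constant $2$ in (1) is optimal, since $\mathcal E_{\mathrm{id}}(d,N)\le Nd/2$.

The next theorem goes below the exponent $1/2$. Following [CSY], call a compact invariant set *partially hyperbolic* if it has a dominated splitting
$$E^s\oplus E_1^c\oplus\dots\oplus E_\ell^c\oplus E^u,\qquad \dim E_i^c=1,$$
with $E^s$ uniformly contracted and $E^u$ uniformly expanded. We allow $\ell=0$ and trivial $E^s$ or $E^u$.

Let $\mathcal P$ be the class of diffeomorphisms whose chain recurrent set $\mathcal R(f)$ is covered by finitely many such sets. It contains every circle diffeomorphism. By the main theorem of [CSY], it also contains a $C^1$-open and dense subset of the diffeomorphisms that cannot be $C^1$-approximated by ones with a homoclinic tangency.

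**Theorem B.** *Let $f\in\mathcal P$ be $C^3$ and satisfy $\mathrm{FinHolSh}(\theta,\omega)$ with $\theta>1/3$ and $\theta+\omega>1$. Then:*

1. *The set $\mathcal R(f)$ is hyperbolic, so $f$ satisfies Axiom A and is $\Omega$-stable.*
2. *If $M$ itself is partially hyperbolic, then $f$ is structurally stable.*
3. *If $\dim M\le2$, then $f$ is structurally stable.*

*Instead of $\mathrm{FinHolSh}$, it suffices to have one sequence of pairs $(d,N)$, with $d\to0$, along which*
$$\mathcal E_f(d,N)=o\big(\min\{Nd,d^{1/3}\}\big).\tag{2}$$

Both theorems are sharp in $d$ and $N$ simultaneously.

**Theorem C.** *In each case below, $M$ carries a diffeomorphism $f$ with a nonhyperbolic fixed point such that*
$$\mathcal E_f(d,N)\le C\min\{Nd,d^\theta\}$$
*for all small $d$ and all $N\ge1$:*

1. *$\dim M\ge2$, $f\in C^\infty$ and $\theta=1/2$;*
2. *$f\in C^{1,\alpha}$ and $\theta=1/(1+\alpha)$, for any given $0<\alpha\le1$;*
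3. *$f\in C^\infty\cap\mathcal P$ and $\theta=1/3$.*

These maps satisfy $\mathrm{HolSh}(\theta)$ and are not structurally stable. The main point is case 1. Cases 2 and 3 adapt the examples of [T] and [PP]. Together with the identity map, the three theorems determine the exact range of exponents.

**Corollary D.** *The implication "$\mathrm{FinHolSh}(\theta,\omega)\Rightarrow$ structural stability" holds throughout a class below if and only if $\theta+\omega>1$ and $\theta>\theta_*$.*

| Class of diffeomorphisms of a given $M$ | $\theta_*$ |
|---|---|
| $C^{1,\alpha}$, $0<\alpha\le1$, any dimension | $1/(1+\alpha)$ |
| $C^r$, $2\le r\le\infty$, $\dim M\ge2$ | $1/2$ |
| $C^r$, $3\le r\le\infty$, $\dim M=1$ | $1/3$ |

The idea of testing shadowing on solutions of the inhomogeneous variational equation comes from [PT] and [T]. The use of the cotangent cocycle goes back to Mañé [M]. Approximation by Möbius maps, used for Theorem B, is a classical device in one-dimensional dynamics.

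## 2. Preliminaries

The letter $C$ denotes constants that may change from line to line. For small $r$, the map $\exp_x$ is $(1+Cr)$-bi-Lipschitz on the ball of radius $r$, uniformly in $x$. A pseudo-orbit with one jump of size $d$ shows that, for small $d$ and all $N\ge1$,
$$d\le(R+1)\,\mathcal E_f(d,N)\le 2R\,\mathcal E_f(d,N).\tag{3}$$

Along an orbit $x_k=f^k(x_0)$, write $A_k=Df(x_k)$ and $F_k=F_{x_k}$. A *bounded covector orbit* is a bounded sequence of nonzero covectors $\psi_k\in T^*_{x_k}M$, $k\in\mathbb Z$, with $\psi_k=\psi_{k+1}\circ A_k$. We use two classical facts.

**(F1)** A linear cocycle over a compact chain recurrent base is hyperbolic if it has no nonzero bounded orbit ([Se]; see also [SS], [CFS]). Applied to the cotangent cocycle, this shows that $\mathcal R(f)$ is hyperbolic if no bounded covector orbit lies over it.

**(F2)** If $\mathcal R(f)$ is hyperbolic, then $f$ satisfies Axiom A and is $\Omega$-stable. Every point $x$ then lies on a stable manifold $W^s(x)$ and an unstable manifold $W^u(x)$ of points of $\mathcal R(f)$ (see [Sh]). If these are transverse at every $x$, then $f$ is structurally stable (Robbin, Robinson; see [R]).

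In the setting of (F2), a covector annihilating $T_xW^s(x)$ decays in forward time, and one annihilating $T_xW^u(x)$ decays in backward time. So a failure of transversality produces a bounded covector orbit. This gives the dual form of Mañé's criterion:

**(F3)** If $f$ is not structurally stable, then it has a bounded covector orbit.

**Lemma 1.** *Let $(p_k)_{k\in\mathbb Z}$ be positive and bounded, and let $N\ge1$. If*
$$\sum_{k=a+1}^{a+N}p_k\le Q(p_a+p_{a+N})\quad\text{for all }a\in\mathbb Z,$$
*then $Q\ge N/2$.*

*Proof.* For $0<\lambda<1$, put $Z=\sum_k\lambda^{|k|}p_k\in(0,\infty)$. Multiply the hypothesis by $\lambda^{|a|}$ and sum over $a$. This gives $N\lambda^NZ\le Q(1+\lambda^{-N})Z$. Divide by $Z$ and let $\lambda\to1$. ∎

## 3. Proof of Theorem A

For an orbit segment $x_0,\dots,x_n$ and vectors $v_k\in T_{x_k}M$, put
$$(Lv)_k=v_k-A_{k-1}v_{k-1},\qquad1\le k\le n.$$
Sequences carry the maximum norm. Let $Q_n$ be the least constant such that, on every orbit segment of length $n$, every equation $Lv=w$ has a solution with $\|v\|\le Q_n\|w\|$. Set $Q_0=0$. Extending a solution by one step gives
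$$Q_n\le RQ_{n-1}+1.\tag{4}$$

**Lemma 2.** *If $f$ is not structurally stable, then $Q_N\ge N/2$ for every $N\ge1$.*

*Proof.* Take $(\psi_k)$ from (F3) and put $p_k=|\psi_k|$. Choose unit vectors $w_k$ with $\psi_k(w_k)=p_k$. On $[a,a+N]$, solve $Lv=w$ with $\|v\|\le Q_N$. The sum of the $\psi_k(w_k)$ telescopes:
$$\sum_{k=a+1}^{a+N}p_k=\psi_{a+N}(v_{a+N})-\psi_a(v_a)\le Q_N(p_a+p_{a+N}).$$
Now apply Lemma 1. ∎

**Lemma 3.** *There are $C_1\ge1$ and $d_0>0$, depending only on $M,R,\rho$, with the following property. Let $d\le d_0$, $\varepsilon=\mathcal E_f(d,N)$ and $\eta=C_1\varepsilon\rho(\varepsilon)$. If $\eta\le d/2$, then*
$$Q_N\le\frac{\varepsilon}{d-\eta}.$$

*Proof.* Since $\varepsilon\rho(\varepsilon)\le d_0$, we can make $\varepsilon$ as small as we wish by decreasing $d_0$. Concavity gives $\rho(Kt)\le K\rho(t)$ for $K\ge1$, and $\varepsilon\le C\rho(\varepsilon)$. The constants $C$ in this proof do not depend on $C_1$ or $n$.

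Put $T=\varepsilon/(d-\eta)\le2\varepsilon/d$. We prove $Q_n\le T$ by induction on $n\le N$. Assume $Q_{n-1}\le T$. Then (3) and (4) give $dQ_n\le4R\varepsilon$.

Fix an orbit segment of length $n$, and let $\|w\|\le d-\eta/2$. Choose $v$ with $Lv=w$ and $\|v\|\le4R\varepsilon$. The points $y_k=\exp_{x_k}v_k$ satisfy
$$\operatorname{dist}(f(y_k),y_{k+1})\le(1+C\varepsilon)\big(\|w\|+C\varepsilon\rho(\varepsilon)\big)\le\|w\|+C\varepsilon\rho(\varepsilon).$$
The last step uses (3). If $C_1$ is large, the right side is at most $d$. Hence $(y_k)$ is $\varepsilon$-shadowed by a true orbit $\exp_{x_k}u_k$. Since $\|u\|\le5R\varepsilon$ and $u_{k+1}=F_k(u_k)$, we have
$$\|v-u\|\le(1+C\varepsilon)\varepsilon,\qquad\|Lu\|\le C\varepsilon\rho(\varepsilon).$$
For large $C_1$, the sequence $z=(v-u)/(1+C\varepsilon)$ therefore satisfies $\|z\|\le\varepsilon$ and $\|w-Lz\|\le\eta/2$.

By homogeneity, for every $w$ there is $z$ with
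$$\|z\|\le\frac{\varepsilon}{d-\eta/2}\|w\|,\qquad\|w-Lz\|\le\frac{\eta/2}{d-\eta/2}\|w\|.$$
Apply this repeatedly to the remainder and sum the geometric series. We obtain an exact solution of norm at most $\varepsilon\|w\|/(d-\eta)$. Thus $Q_n\le T$. ∎

To prove Theorem A, note that if $\eta>d/2$, then (1) holds with $C=2C_1$. Otherwise Lemmas 2 and 3 give $N/2\le\varepsilon/(d-\eta)$, that is, $d\le2\varepsilon/N+\eta$. ∎

## 4. Proof of Theorem B

The hypothesis on $\theta,\omega$ implies (2), so we assume (2). Write $\varepsilon=\mathcal E_f(d,N)$. Along the given sequence,
$$\varepsilon\to0,\qquad\varepsilon^3=o(d),\qquad\varepsilon/d=o(N),\qquad d\le2R\varepsilon.\tag{5}$$
All asymptotic notation refers to this sequence and is uniform in the time indices. We always work sufficiently far along the sequence.

### 4.1. Central directions

Parts 1 and 2 follow from (F1)–(F3) and the next proposition.

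**Proposition 4.** *If $f\in C^3$ satisfies (5), then no bounded covector orbit lies over a partially hyperbolic set.*

We will construct two pseudo-orbits that exchange their order in a central direction, and then show that the shadowing orbits cannot do so.

*Proof.* Suppose $(\psi_k)$ is such an orbit. Since $\psi_0(v)=\psi_k(Df^kv)$, the covector $\psi_0$ vanishes on $E^s$ and $E^u$. So $\psi_0(e_0)\ne0$ for a vector $e_0$ in some $E^c_i$. Put
$$e_k=Df^ke_0,\qquad p_k=1/|e_k|.$$
Then $(p_k)$ is bounded, and $R^{-1}\le p_{k+1}/p_k\le R$.

Let $E^-$ and $E^+$ be the sums of the bundles before and after $E_i^c$. The splittings $T_{x_k}M=E_k^-\oplus\mathbb Re_k\oplus E_k^+$ have uniformly bounded projections. By domination there is $\mu\in(0,1)$ such that, for $n\ge0$,
$$\frac{|Df^nv|}{|e_{k+n}|}\le C\mu^n\frac{|v|}{|e_k|}\quad(v\in E_k^-),\qquad
\frac{|Df^{-n}v|}{|e_{k-n}|}\le C\mu^n\frac{|v|}{|e_k|}\quad(v\in E_k^+).\tag{6}$$
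These bounds are unaffected by rescaling $e_0$ or shifting the indices. Fix a constant $K\ge1$, to be specified in Step 4. Implied constants may depend on $K$.

**Step 1: choice of a time interval.** Put
$$T=64R^2K\varepsilon/d\ge8R,\qquad S(a,b)=\sum_{a\le k<b}(p_k+p_{k+1}).$$
By Lemma 1, applied with a length greater than $2T$, there is an interval $[a_0,b]$ with
$$S(a_0,b)\ge T(p_{a_0}+p_b).$$
Choose a shortest one. The conclusion (7) below is symmetric under reversing the indices, so we may assume $p_{a_0}\le p_b$. Rescale $e_0$ so that $p_b=1$. Minimality gives
$$S(a_0,b)\le T(p_{a_0}+p_{b-1})+p_{b-1}+p_b\le4RT.$$

If $p_k>1/2$ throughout $[a_0,b]$, put $a=a_0$. Otherwise let $a$ be the last index in $[a_0,b]$ with $p_a\le1/2$. In that case $p_a\ge1/(2R)$, and minimality gives
$$S(a,b)=S(a_0,b)-S(a_0,a)\ge T(p_b-p_a)\ge T/2.$$
In both cases,
$$p_a,p_b\le1,\qquad p_k\ge\frac1{2R}\ \ (a\le k\le b),\qquad\frac T2\le S(a,b)\le4RT.\tag{7}$$
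In particular, $b-a\le4R^2T\le N$ by (5).

Let $j$ be the first index with $S(a,j)\ge T/(8R)$. The first summand of $S(a,b)$ is at most $2R\le T/4$, and each later summand is at most $R$ times its predecessor. Hence $S(a,j)\le T/4$ and $S(j,b)\ge T/4$. Shift the indices so that $j=0$, and put
$$\beta_k=\frac d{4R}(p_k+p_{k+1}).$$
Then
$$\beta_k|e_{k+1}|\le\frac d2,\qquad\sum_{a\le k<0}\beta_k\ge2K\varepsilon,\qquad\sum_{0\le k<b}\beta_k\ge2K\varepsilon,\qquad\sum_{a\le k<b}\beta_k=O(\varepsilon).\tag{8}$$

**Step 2: a Möbius model.** Write $F_k(v)=A_kv+B_k(v,v)+O(|v|^3)$, with uniformly bounded bilinear maps $B_k$. Decompose
$$B_k(e_k,e_k)=\xi_k^-+q_ke_{k+1}+\xi_k^+,\qquad\xi_k^\pm\in E^\pm_{k+1}.$$
Then $|q_k|\le C|e_k|$ and $|\xi_k^\pm|\le C|e_k|^2$. Define
$$g_k(s)=\frac{s}{1-q_ks},\qquad\text{so that}\qquad\frac1{g_k(s)}=\frac1s-q_k.$$
If $|se_k|=O(\varepsilon)$, then $q_ks=O(\varepsilon)$, and therefore
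$$g_k^{\pm1}(s)=(1+O(\varepsilon))s,\qquad|g_k(s)-s-q_ks^2|\,|e_{k+1}|=O(\varepsilon^3).\tag{9}$$

Starting from $s_0^\pm=0$, define
$$s_{k+1}^\pm=g_k(s_k^\pm)\pm\beta_k\qquad(k\ge0).$$
Stop at the first index $b'$ with $\max_\pm|s_{b'}^\pm e_{b'}|\ge K\varepsilon$. For $0<k\le b'$, (8) and (9) give $s_k^-<0<s_k^+$ and $|s_k^\pm e_k|=O(\varepsilon)$.

We claim that $b'\le b$. Put $h_0=0$ and
$$h_k=\left(\frac1{s_k^+}-\frac1{s_k^-}\right)^{-1}=H(s_k^+,-s_k^-),\qquad H(x,y)=\frac{xy}{x+y}.$$
Applying $g_k$ to both points leaves this quantity unchanged, so the quadratic terms have no effect on it. Moreover,
$$(\partial_x+\partial_y)H=\frac{x^2+y^2}{(x+y)^2}\ge\frac12.$$
Thus $h_{k+1}\ge h_k+\beta_k/2$. If the construction reaches time $b$, then $|s_b^\pm|\ge h_b\ge K\varepsilon$ by (8). Since $|e_b|\ge1$, the claim follows.

In the same way, define $s_k^\pm=g_k^{-1}(s_{k+1}^\pm\pm\beta_k)$ for $k<0$, with the same stopping rule. This stops at an index $a'\in[a,0)$. On $J=[a',b']$, set
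$$(s_k,s_k')=\begin{cases}(s_k^-,s_k^+),&k\le0,\\(s_k^+,s_k^-),&k\ge0.\end{cases}$$
Both $s$ and $s'$ satisfy
$$|s_ke_k|=O(\varepsilon),\qquad|s_{k+1}-g_k(s_k)|\le\beta_k,\tag{10}$$
and they exchange their order:
$$(s_{a'}-s'_{a'})|e_{a'}|\le-K\varepsilon,\qquad(s_{b'}-s'_{b'})|e_{b'}|\ge K\varepsilon.\tag{11}$$

**Step 3: lifting to pseudo-orbits.** Iterate (9) and (10), forwards or backwards, and use the last bound in (8). This gives
$$|s_k|\le\exp\big(O(\varepsilon)|n-k|\big)\,\big(|s_n|+O(\varepsilon)\big)\qquad(k,n\in J).$$
Since $|e_n|\le2R$ by (7), we obtain
$$|s_k|\,|e_n|\le O(\varepsilon)\exp\big(O(\varepsilon)|n-k|\big).\tag{12}$$
Define
$$w_n=\sum_{a'\le k<n}s_k^2\,Df^{n-k-1}\xi_k^--\sum_{n\le k<b'}s_k^2\,Df^{n-k-1}\xi_k^+.$$
Then $w_{n+1}=A_nw_n+s_n^2(\xi_n^-+\xi_n^+)$. By (6), the term with index $k$ has norm at most
$$C\mu^{|n-k|}\,|s_ke_k|\,|s_k|\,|e_n|.$$
So (10) and (12) give $|w_n|=O(\varepsilon^2)$.

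Put $v_k=s_ke_k+w_k$. By Taylor's formula and (9),
$$\begin{aligned}F_k(v_k)&=s_ke_{k+1}+A_kw_k+s_k^2B_k(e_k,e_k)+O(\varepsilon^3)\\&=g_k(s_k)e_{k+1}+w_{k+1}+O(\varepsilon^3).\end{aligned}$$
Hence $|v_{k+1}-F_k(v_k)|\le d/2+O(\varepsilon^3)$. By (5), the sequence $(\exp_{x_k}v_k)_{k\in J}$ is a $d$-pseudo-orbit. Its length is at most $N$, so it is $\varepsilon$-shadowed by a true orbit $\exp_{x_k}u_k$.

Construct $u'$ from $s'$ in the same way. Both $u$ and $u'$ are $O(\varepsilon)$, and $\Delta_k=u_k-u_k'$ satisfies
$$|\Delta_k-(s_k-s_k')e_k|\le5\varepsilon,\qquad|\Delta_{k+1}-A_k\Delta_k|\le O(\varepsilon)|\Delta_k|.\tag{13}$$

**Step 4: true orbits cannot exchange their order.** Write $\Delta_k=\Delta_k^-+\sigma_ke_k+\Delta_k^+$ according to the splitting, and put
$$X_k=\sup_{n\ge0}\mu^{-n}\frac{|Df^n\Delta_k^-|}{|e_{k+n}|},\qquad Y_k=\sup_{n\ge0}\mu^{-n}\frac{|Df^{-n}\Delta_k^+|}{|e_{k-n}|}.$$
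By (6), these are norms of $\Delta_k^-$ and $\Delta_k^+$, uniformly comparable to $|\Delta_k^-|/|e_k|$ and $|\Delta_k^+|/|e_k|$. The first inequality in (13) gives
$$X_k,\ Y_k,\ |\sigma_k-(s_k-s_k')|\ \le\ C_0\varepsilon/|e_k|.$$
Here $C_0$ depends only on the splitting, and not on $K$. Choose $K>2C_0$. By (11),
$$\sigma_{a'}<0<\sigma_{b'},\qquad X_k,Y_k<|\sigma_k|\quad\text{for }k=a',b'.\tag{14}$$

Let $Z_k=\max\{X_k,|\sigma_k|,Y_k\}$. The second inequality in (13) gives, with $\eta=O(\varepsilon)$,
$$X_{k+1}\le\mu X_k+\eta Z_k,\qquad Y_{k+1}\ge\mu^{-1}Y_k-\eta Z_k,\qquad|\sigma_{k+1}-\sigma_k|\le\eta Z_k.$$
The inequality $X_k\le\max\{|\sigma_k|,Y_k\}$ holds at $a'$. It passes from $k$ to $k+1$, because
$$X_{k+1}\le(\mu+\eta)Z_k\le(1-\eta)Z_k\le\max\{|\sigma_{k+1}|,Y_{k+1}\}.$$
So it holds throughout $J$. If $Y_k>|\sigma_k|$ for some $k<b'$, then $Z_k=Y_k$, and
$$Y_{k+1}\ge(\mu^{-1}-\eta)Y_k>(1+\eta)Y_k\ge|\sigma_{k+1}|.$$
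This would persist until $b'$, contrary to (14).

Hence $Z_k=|\sigma_k|$ throughout $J$, and $|\sigma_{k+1}-\sigma_k|\le\eta|\sigma_k|$. So $\sigma_k$ never changes sign, which contradicts (14). ∎

### 4.2. Tangencies on surfaces

It remains to prove part 3. The circle is covered by part 2, so let $\dim M=2$. By part 1 and (F2), it suffices to exclude a point $x_0$ where $W^s(x_0)$ and $W^u(x_0)$ are not transverse.

If one of these manifolds is a point, then $x_0$ is a periodic source or sink, and the other manifold is open. So both must be $C^3$ curves, tangent at $x_0$. In suitable orthonormal exponential coordinates $(t,s)$ at $x_0$, they are locally graphs $s=\phi^s(t)$ and $s=\phi^u(t)$, tangent to the $t$-axis. Orient the $s$-axis so that $(\phi^u-\phi^s)''(0)\le0$. Then
$$\phi^u(t)-\phi^s(t)\le C|t|^3.\tag{15}$$

For $k\ge0$, choose similar coordinates at $x_k$. By the stable manifold theorem, the local stable curve is a graph $s=\phi_k(t)$ of uniform size, with uniform $C^3$ bounds. Put $\nu=s-\phi_k(t)$. Since $f$ preserves the curves $\nu=0$, it takes the form
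$$t'=\kappa_kt+O(|\nu|+t^2),\qquad\nu'=\lambda_k\nu\,\big(1+O(|t|+|\nu|)\big).\tag{16}$$
We orient the coordinates successively so that $\lambda_k>0$. By hyperbolicity, products of consecutive $\kappa_k$ decay exponentially and products of consecutive $\lambda_k$ grow exponentially, uniformly for $k\ge0$.

Put $\delta=d/2$ and $\Lambda_n=\lambda_0\cdots\lambda_{n-1}$. Let $b$ be the first index with $\Lambda_b\delta\ge10R\varepsilon$. By (5),
$$b\ge1,\qquad b=O(\varepsilon/d)=o(N),\qquad b=O(\log(1/\varepsilon)).$$
If $n\le b$ and an orbit satisfies $|t_k|+|\nu_k|\le\varepsilon^{2/3}$ for $0\le k<n$, then (16) gives
$$\nu_n=(1+o(1))\Lambda_n\nu_0.\tag{17}$$

Let $P^\pm$ be the points with coordinates $(t,s)=(0,\pm\delta)$ at $x_0$, and consider the forward orbit of $P^+$. As long as (17) applies, it gives $\nu_n=O(\varepsilon)$. The first equation of (16) then gives $t_n=O(\varepsilon)$. By induction, this orbit stays $O(\varepsilon)$-close to $x_n$ for $0\le n\le b$. The same construction for $f^{-1}$, $W^u$ and $P^-$ gives a time $a\le-1$ with $|a|=o(N)$.

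Now put $y_k=f^k(P^-)$ for $a\le k<0$, and $y_k=f^k(P^+)$ for $0\le k\le b$. This is a $d$-pseudo-orbit of length at most $N$. Let $(z_k)$ be a true orbit that $\varepsilon$-shadows it. At time $b$,
$$\nu(z_b)\ge(1-o(1))\Lambda_b\delta-2\varepsilon\ge\tfrac34\Lambda_b\delta.$$
Write $z_0=(t,s)$, so that $t=O(\varepsilon)$. Applying (17) to $(z_k)$ gives $s-\phi^s(t)\ge\delta/2$. The backward argument gives $s-\phi^u(t)\le-\delta/2$. By (15),
$$d/2=\delta\le\phi^u(t)-\phi^s(t)\le O(\varepsilon^3).$$
This contradicts (5) and completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

Let $m=\dim M$, and write $z=(x,y)\in\mathbb R\times\mathbb R^{m-1}$. A *$\delta$-solution* of a vector field $V$ is a continuous, piecewise $C^1$ curve $\zeta$ with $|\dot\zeta-V(\zeta)|\le\delta$.

### 5.1. A quadratic singularity with shadowing

The model for case 1 is the "fake saddle"
$$V(x,y)=(x^2+|y|^2,\,0).$$
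In dimension one it has no shadowing, because pseudo-orbits cross the origin and true orbits do not. In higher dimensions true orbits can pass beside the origin, and their passage time can be adjusted by changing $|y|$.

**Lemma 5.** *Let $m\ge2$. For every $\delta$-solution $\zeta:[0,T]\to\mathbb R^m$ of $V$, there is a true solution $z$ on $[0,T]$ with*
$$|z-\zeta|\le C\min\{T\delta,\sqrt\delta\},$$
*where $C$ is an absolute constant.*

*Proof.* The rescaling $\zeta(t)=\sqrt\delta\,\tilde\zeta(\sqrt\delta\,t)$ reduces the lemma to $\delta=1$. Write $\zeta=(\xi,\eta)$. Then
$$\dot\xi=\xi^2+P(t),\qquad\big|P-|\eta|^2\big|\le1,\qquad|\dot\eta|\le1.$$
A true solution has constant $y$ and satisfies $\dot x=x^2+c$, where $c=|y|^2$. The difference $D=\xi-x$ obeys
$$\dot D=(\xi+x)D+P-c.\tag{18}$$
The problem is symmetric under $(t,x)\mapsto(T-t,-x)$. We begin with three estimates.

First, if $P\ge\kappa^2$ on an interval, with $\kappa>0$, then that interval has length less than $\pi/\kappa$. Indeed, $\arctan(\xi/\kappa)$ has derivative at least $\kappa$ there.

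Second, since $P\ge-1$,
$$-1-\frac1t\le\xi(t)\le1+\frac1{T-t}.\tag{19}$$
Indeed, once $u=\xi-1$ is positive, it satisfies $\dot u\ge u^2$ and blows up within time $1/u$. The lower bound follows by symmetry. Both estimates also apply to true solutions.

Third, put $r=|\eta(0)|$. Then
$$T\le1\quad\Longrightarrow\quad rT\le7\ \text{ and }\ |P-r^2|\le16.\tag{20}$$
If $r\ge5$, then $P\ge(r-1)^2-1\ge r^2/4$, so $rT\le2\pi$ by the first estimate. If $r<5$, the bound $rT\le7$ is immediate. Finally, $|P-r^2|\le1+2rT+T^2\le16$.

*Case 1: $T\ge1/20$.* Applying (20) on subintervals of length $1/20$ shows that $\eta$ and $P$ are bounded by absolute constants. Prescribe
$$x(0)=\min\{\xi(0),-1\},\qquad x(T)=\max\{\xi(T),1\}.$$
The travel time $\int_{x(0)}^{x(T)}(x^2+c)^{-1}dx$ takes every positive value as $c$ ranges over $(0,\infty)$. Choose $c$ so that it equals $T$. Then $c\le\pi^2/T^2$. Choose any $y$ with $|y|^2=c$, which is possible because $m\ge2$. Then $|y-\eta|\le C$.

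By (19), $|D(0)|,|D(T)|\le22$. Also $\xi,x\le41$ on $[0,T/2]$, so $\xi+x\le82-|D|$ there. Equation (18) gives
$$\frac{d}{dt}|D|\le(82-|D|)|D|+C$$
almost everywhere on $[0,T/2]$. Hence $|D|$ is bounded there by an absolute constant. The symmetric argument bounds it on $[T/2,T]$.

*Case 2: $T<1/20$, and either $\xi\le1/T$ throughout or $\xi\ge-1/T$ throughout.* By symmetry, assume the former. Take $z(0)=\zeta(0)$. While $|D|\le1/T$, (18) and (20) give
$$\frac d{dt}|D|\le\frac3T|D|+16.$$
Thus $|D|\le16e^3T<1/T$. So the solution exists on all of $[0,T]$ and satisfies this bound. Also $|y-\eta|\le T$.

*Case 3: $T<1/20$, and $\xi$ crosses $[-1/T,1/T]$.* In this band, $|\dot\xi|\le T^{-2}+r^2+16$. The crossing takes time at most $T$, so
$$r^2\ge T^{-2}-16\ge T^{-2}/2\ge200.$$
By (20), $P>0$, and $\xi$ is increasing.

The travel time of $\dot x=x^2+c$ from $\xi(0)$ to $\xi(T)$ is at least $T$ for $c=r^2-16$, and at most $T$ for $c=r^2+16$. Choose an intermediate $c$ for which it equals $T$, and take the solution with these endpoints. Put $y=\sqrt c\,\eta(0)/r$. Then
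$$|y-\eta(t)|\le16/r+T\le CT.$$
We have $D(0)=D(T)=0$ and $|P-c|\le32$, and $\xi+x$ is increasing. Integrate (18) forwards from $0$ while $\xi+x\le0$, and backwards from $T$ while $\xi+x\ge0$. This gives $|D|\le32T$. ∎

For cases 2 and 3 of Theorem C, we use the weak sink
$$V_\alpha(x,y)=(-x|x|^\alpha,\,-y),$$
with $0<\alpha\le1$ or $\alpha=2$. Given a $\delta$-solution $(\xi,\eta)$ on $[0,T]$, with $\delta\le1$, take the true solution *with the same initial point*. Then
$$\frac d{dt}|\xi-x|\le-2^{-\alpha}|\xi-x|^{1+\alpha}+\delta,\qquad\frac d{dt}|\eta-y|\le-|\eta-y|+\delta.$$
Consequently,
$$|z-\zeta|\le C\min\{T\delta,\delta^{1/(1+\alpha)}\}.\tag{21}$$

### 5.2. The global construction

Choose a smooth Morse–Smale gradient field $X$ on $M$ that equals $-z$ in coordinates near one of its sinks [Sm]. We modify $X$ near one point $o$ to obtain a field $Y$, and let $f$ be the time-one map of $Y$.

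*The fake saddle.* Choose a regular point $o$ whose orbit runs from a source to a sink. Take a flow box centred at $o$, with $X=\partial_x$, that lies in both basins and meets the orbit of $o$ only in the axis $y=0$. Put $Y=\phi X$, where $\phi\ge0$ is smooth, vanishes only at $o$, and equals $|z|^2$ near $o$. Then $Y=V$ near $o$. Set $\theta=1/2$.

*The weak sink.* Let $o$ be the sink near which $X=-z$. In those coordinates put
$$Y=(-x\phi,-y),\qquad\phi=\chi|x|^\alpha+1-\chi,$$
where $0\le\chi\le1$ is a smooth cutoff with small support, equal to $1$ near $o$. Then $Y=V_\alpha$ near $o$, and $|z|$ still decreases strictly along nonconstant local trajectories. Set $\theta=1/(1+\alpha)$.

This map $f$ is $C^{1,\alpha}$ for $\alpha\le1$ and $C^\infty$ for $\alpha=2$. Its chain recurrent set consists of the zeros of $X$. All are hyperbolic except $o$, which has a splitting $E^s\oplus E^c$ with $\dim E^c=1$. Thus $f\in\mathcal P$.

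In both constructions, $o$ is a nonhyperbolic fixed point. Put $\varepsilon_*=\min\{Nd,d^\theta\}\ge d$. For small $d$ we have two facts.

**(G1)** *A $d$-pseudo-orbit avoiding a fixed ball $B$ about $o$ is $Cd$-shadowed.*

Add to $\phi$ a nonnegative bump function that is positive at $o$ and has sufficiently small support. The resulting time-one map is Morse–Smale and agrees with $f$ outside the ball of half the radius of $B$. It has Lipschitz shadowing [Pi]. For small $d$, the shadowing orbit avoids the smaller ball, so it is an orbit of $f$.

**(G2)** *A $d$-pseudo-orbit of length at most $N$ in a sufficiently small fixed neighbourhood of $o$ is $C\varepsilon_*$-shadowed.*

Denote the pseudo-orbit by $(p_k)$ and the flow of $Y$ by $\Phi_t$. In coordinates, the curve
$$\zeta(k+t)=\Phi_t(p_k)+t\big(p_{k+1}-\Phi_1(p_k)\big),\qquad0\le t\le1,$$
is a $Cd$-solution of the model field. Apply Lemma 5 or (21). For small $d$, the resulting solution stays in the region where $Y$ equals the model field. For the weak sink, it starts at the first point of the pseudo-orbit.

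Now let $p_0,\dots,p_N$ be an arbitrary $d$-pseudo-orbit.

*Shadowing for the weak sink.* Choose a small closed ball $B$ about $o$ with $f(B)\subset\operatorname{int}B$. For small $d$, a pseudo-orbit that enters $B$ stays there. If $(p_k)$ never enters $B$, use (G1). If it starts in $B$, use (G2).

Otherwise let $i$ be the entry time. By (G1) and one more iteration, some orbit $(z_k)$ is $Cd$-close to $(p_k)$ for $k\le i$. Apply (G2) to the $Cd$-pseudo-orbit $z_i,p_{i+1},\dots,p_N$. It shows that the same orbit stays $C\varepsilon_*$-close for $k\ge i$.

*Shadowing for the fake saddle.* Fix a small $r>0$, put $U=[-r,r]\times\{|y|\le r\}$, and let $B$ be the ball of radius $r/4$ about $o$. By (G1), we may assume that some $p_l$ lies in $B$. Let $[i,j]\ni l$ be the maximal interval of indices on which $p_k\in U$.

By (G2), there is an orbit $(z_k)$ that $C\varepsilon_*$-shadows $(p_k)$ on $[i,j]$. Its $y$-coordinate is constant there. For small $d$, it follows that $|y(p_k)|\le r/2$ on $[i,j]$.

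The field crosses the faces $x=\pm r$ from left to right. So if $j<N$, then
$$p_{j+1}\in U^+=[r,2r]\times\{|y|\le r\}.$$
The set $U^+$ is a compact subset of the basin of a hyperbolic sink of $f$. A bounded number of iterates takes a neighbourhood of $U^+$ into a ball on which $f$ is a contraction in an adapted metric. Therefore
$$\operatorname{dist}(z_k,p_k)\le C(\varepsilon_*+d)\qquad(j\le k\le N).$$
If $i>0$, the same argument applies to $f^{-1}$, the set $[-2r,-r]\times\{|y|\le r\}$ and the source. It gives the same bound for $0\le k\le i$.

Thus $\mathcal E_f(d,N)\le C\varepsilon_*$ in all cases. This proves Theorem C. ∎

## References

[CFS] R. C. Churchill, J. Franke, J. Selgrade, *A geometric criterion for hyperbolicity of flows*, Proc. Amer. Math. Soc. 62 (1977), 137–143.

[CSY] S. Crovisier, M. Sambarino, D. Yang, *Partial hyperbolicity and homoclinic tangencies*, J. Eur. Math. Soc. 17 (2015), 1–49; arXiv:1103.0869.

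[M] R. Mañé, *Characterizations of AS diffeomorphisms*, Lecture Notes in Math. 597, Springer, 1977, 389–394.

[Pe] A. Petrov, *Shadowing and non-transversal intersection*, Algebra i Analiz 27:1 (2015), 149–177; English translation in St. Petersburg Math. J. 27 (2016), 103–123.

[PP] A. A. Petrov, S. Yu. Pilyugin, *Shadowing near nonhyperbolic fixed points*, arXiv:1310.0496.

[Pi] S. Yu. Pilyugin, *Shadowing in Dynamical Systems*, Lecture Notes in Math. 1706, Springer, 1999.

[PT] S. Yu. Pilyugin, S. Tikhomirov, *Lipschitz shadowing implies structural stability*, Nonlinearity 23 (2010), 2509–2515.

[R] C. Robinson, *Structural stability of $C^1$ diffeomorphisms*, J. Differential Equations 22 (1976), 28–73.

[SS] R. J. Sacker, G. R. Sell, *Existence of dichotomies and invariant splittings for linear differential systems I*, J. Differential Equations 15 (1974), 429–458.

[Se] J. F. Selgrade, *Isolated invariant sets for flows on vector bundles*, Trans. Amer. Math. Soc. 203 (1975), 359–390.

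[Sh] M. Shub, *Global Stability of Dynamical Systems*, Springer, 1987.

[Sm] S. Smale, *On gradient dynamical systems*, Ann. of Math. 74 (1961), 199–206.

[T] S. Tikhomirov, *Hölder shadowing on finite intervals*, Ergodic Theory Dynam. Systems 35 (2015), 2000–2016; arXiv:1106.4053.
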